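# Point-countable π-bases: ordered counterexamples, counterexamples of least size, and the Cohen model

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All spaces are Hausdorff. A *π-base* of $X$ is a family of nonempty open sets such that every nonempty open set contains a member. The *order* of a family is the supremum, over $x\in X$, of the number of members containing $x$. The least order of a π-base is denoted $\pi sw(X)$. Thus $X$ has a point-countable π-base iff $\pi sw(X)\le\omega$.

### Known results

Shapirovskii proved that compact spaces of countable tightness have point-countable π-bases (see [Ju]). Tkachuk [Tk] proved the same for first countable spaces of density at most $\aleph_1$. Under CH, this covers all first countable spaces that are Lindelöf or ccc.

Juhász, Soukup and Szentmiklóssy [JSS] constructed in ZFC first countable zero-dimensional spaces with arbitrarily large $\pi sw$. Their smallest ZFC example without a point-countable π-base has size $\aleph_{\omega+1}$. They obtained examples of size $\aleph_2$ from an $\aleph_2$-Suslin tree, and from a strictly increasing $\omega_2$-chain in $\mathcal P(\omega)/\mathrm{fin}$. Their generalized ordered examples require higher Suslin lines. They posed two problems.

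**Problem 1.** Is there in ZFC a first countable Tychonoff space of size less than $\aleph_\omega$ without a point-countable π-base?

**Problem 2.** Does $2^\omega>\omega_1$ imply that there is a first countable Lindelöf or ccc Tychonoff space without a point-countable π-base?

Gorelic [Go] obtained further counterexamples from spaces of Todorčević. He also proved that a regular first countable space has a point-countable π-base if it is initially $\omega_1$-compact, or if it is countably compact and has no uncountable free sequence.

### New results

A space is *ω-bounded* if every countable subset has compact closure. Such a space is countably compact.

**Theorem A (ZFC).** For every uncountable cardinal $\kappa$ there is a first countable, zero-dimensional, ω-bounded, linearly ordered space $X$ with $|X|=2^\kappa$ and $\pi sw(X)=\kappa$.

This strengthens the main theorem of [JSS] and gives ordered examples without any Suslin line. It also shows that Gorelic's hypothesis on free sequences cannot be dropped.

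**Theorem B.** Let $\kappa$ be regular and uncountable, with $\operatorname{cf}([\kappa]^\omega,\subseteq)=\kappa$; for example, $\kappa=\omega_n$ with $1\le n<\omega$. If $\square_\kappa$ holds, there is a first countable zero-dimensional space $X$ with $|X|=\kappa^+$ and $\pi sw(X)=\kappa$.

In particular, $\square_{\omega_1}$ alone gives a counterexample of the least possible size, $\aleph_2$. By comparison, the constructions of $\aleph_2$-Suslin trees in [Gr], [SS] and [Ri] assume instances of GCH.

I do not settle Problem 1 completely. However, if $\square_\kappa$ fails for a regular $\kappa$, then $\kappa^+$ is Mahlo in $L$ [Je]. Theorems A and B therefore give a space as in Problem 1 **unless $2^{\aleph_1}>\aleph_\omega$ and every $\omega_n$ with $2\le n<\omega$ is Mahlo in $L$**. So a negative answer requires large cardinals.

A space is *quasi-Lindelöf* if, whenever a family of open sets covers a closed set $H$, some countable subfamily $\mathcal O$ satisfies $H\subseteq\overline{\bigcup\mathcal O}$. Lindelöf spaces and ccc spaces are quasi-Lindelöf.

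**Theorem C.** Let $V[G]$ be obtained by adding any number of Cohen reals to $V$.

1. If CH holds in $V$, then in $V[G]$ every regular first countable quasi-Lindelöf space of density at most $\aleph_\omega$ has a point-countable π-base.
2. If $V$ satisfies GCH and $\square_\nu$ for all singular $\nu$ of countable cofinality (for example, if $V=L$), the same holds with no bound on the density.

First countable Lindelöf or ccc spaces have size at most $2^\omega$, by the theorems of Arhangel'skii and Hajnal–Juhász (see [Ju]). Adding $\aleph_2$ Cohen reals to a model of CH thus **answers Problem 2 negatively, in both cases**. By part 2, the conclusion of Tkachuk's CH theorem for regular spaces is consistent with an arbitrarily large continuum.

We use the following form of Tkachuk's result. It also shows that the size in Theorem B is optimal when $\kappa$ is a successor cardinal.

**Fact.** If $X$ is first countable, $\mu$ is infinite and $d(X)\le\mu^+$, then $\pi sw(X)\le\mu$.

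*Proof.* Let $\{x_\alpha:\alpha<\mu^+\}$ be dense and put $F_\alpha=\overline{\{x_\beta:\beta<\alpha\}}$. The points $x_\alpha\notin F_\alpha$ are dense. At each of them take a countable local base whose members miss $F_\alpha$. Together these form a π-base. Every point lies in some $F_\alpha$, hence in at most $\mu$ members. ∎

## 2. Proof of Theorem A

We use a lexicographic order, in the spirit of Hausdorff's $\eta_\alpha$-sets. Consider binary sequences $s$ of length $\ell(s)\le\kappa^+$, with juxtaposition denoting concatenation. If $s$ has limit length and is eventually constant, let $a(s)$ be the least $\alpha$ such that $s$ is constant on $[\alpha,\ell(s))$. Call $s$ *terminal* in each of these cases:

1. $a(s)$ is defined, $\operatorname{cf}a(s)\le\omega$, and $\ell(s)=a(s)+\omega$;
2. $a(s)$ is defined, $\operatorname{cf}a(s)>\omega$, and $\ell(s)=a(s)+\omega_1$;
3. $\ell(s)=\kappa^+$.

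In case 1, $a(s)$ may be zero or a successor.

Let $T$ be the set of sequences with no terminal initial segment, proper or not. Let $K$ be the set of terminal sequences with no terminal proper initial segment, with the lexicographic order and its topology. Let $X$ be the subspace consisting of the members of $K$ of type 1. For $t\in T$ put $[t]=\{x\in K:t\subseteq x\}$.

If $t\in T$, then $t0,t1\in T$ and $t01^\omega,t10^\omega\in X$. Every concatenation of $\kappa$ blocks, each $01$ or $10$, lies in $T$. Hence $|X|=2^\kappa$.

**Order and dimension.** If $x<y$ in $K$ have longest common initial segment $t$, then
$$x\le t01^\omega<t10^\omega\le y.$$
The two middle points belong to $X$ and are consecutive in $K$. So $X$ is zero-dimensional, and its subspace topology is its order topology.

**First countability and ω-boundedness.** Every binary sequence of length $\kappa^+$ has exactly one initial segment in $K$. This defines a monotone surjection from the compact lexicographic order ${}^{\kappa^+}2$ onto $K$. Thus $K$ is compact.

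For $x\in K$, the ray $(\leftarrow,x)$ is the union of the sets $[(x{\restriction}\xi)0]$ with $x(\xi)=1$. These sets are arranged in the order of $\xi$, and each has a maximum. So the cofinality of $(\leftarrow,x)$ equals that of $x^{-1}(1)$. Likewise, the coinitiality of $(x,\rightarrow)$ equals the cofinality of $x^{-1}(0)$.

If $x$ has type 1 or 2, one of $x^{-1}(0),x^{-1}(1)$ is cofinal in $\ell(x)$, and the other is a cofinal subset of $a(x)$. If $x\in K$ has type 3, it is not eventually constant, so both sets are cofinal in $\kappa^+$. Thus both cofinalities are countable for $x\in X$, and both are uncountable for $x\in K\setminus X$.

It follows that $X$ is first countable, and that the closure in $K$ of a countable subset of $X$ lies in $X$. So $X$ is ω-bounded.

**The upper bound.** For $t\in T$, the set $[t01]$ is the open interval $(t001^\omega,t10^\omega)$, and it meets $X$. Some digit occurs cofinally in any given $x\in K$. By the description of the rays, every neighbourhood of $x$ therefore contains some $[t]$, and hence $[t01]$.

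So $\{[t01]\cap X:t\in T\}$ is a π-base of $X$. Its order is at most $\kappa$, since a point of $X$ has at most $\kappa$ initial segments.

**The lower bound.** Let $\mathcal B$ be a π-base of $X$. We build an increasing continuous sequence $\langle s_\xi:\xi\le\kappa\rangle$ in $T$, starting with $s_0=\emptyset$. Given $s_\xi$, choose $B_\xi\in\mathcal B$ and $s_{\xi+1}\in T$ with
$$[s_{\xi+1}]\cap X\subseteq B_\xi\subseteq[s_\xi01].$$
Both $s_{\xi+1}01^\omega$ and $s_{\xi+1}10^\omega$ extend $s_\xi01$, so $s_{\xi+1}$ does too. At a limit stage the union has length less than $\kappa^+$ and is not eventually constant, so it lies in $T$.

The sets $B_\xi$ are distinct, because $s_{\xi+1}10^\omega\in B_\xi\setminus B_\eta$ for $\xi<\eta$. They all contain $s_\kappa01^\omega$. Hence $\mathcal B$ has order at least $\kappa$. ∎

## 3. Proof of Theorem B

Put $\lambda=\kappa^+$. Fix a $\square_\kappa$-sequence. Thus for limit $\alpha<\lambda$, the set $C_\alpha$ is club in $\alpha$ of order type at most $\kappa$, and $C_\delta=C_\alpha\cap\delta$ for every $\delta\in\operatorname{acc}C_\alpha$. Here $\operatorname{acc}C_\alpha$ is the set of limit points of $C_\alpha$ below $\alpha$. Put $C_0=\emptyset$ and $C_{\alpha+1}=\{\alpha\}$.

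We make a standard adjustment. Choose $\nu$ such that
$$S=\{\delta<\lambda:\operatorname{cf}\delta=\omega,\ \operatorname{otp}C_\delta=\nu\}$$
is stationary. Delete the first $\nu+1$ elements from every $C_\alpha$ of order type greater than $\nu$. The result is still a $\square_\kappa$-sequence, and now $S\cap\operatorname{acc}C_\alpha=\emptyset$ for all $\alpha$.

### 3.1. Walks

We need some basic facts about Todorčević's walks [To], and include proofs.

For $\xi\le\beta<\lambda$, the *walk* from $\beta$ to $\xi$ is given by $\beta_0=\beta$ and $\beta_{i+1}=\min(C_{\beta_i}\setminus\xi)$, stopping at $\xi$. Let $\rho(\xi,\beta)$ be its number of steps, and put
$$w(\xi,\beta)=\langle C_{\beta_i}\cap\xi:i\le\rho(\xi,\beta)\rangle,\qquad K_m(\beta)=\{\xi\le\beta:\rho(\xi,\beta)\le m\}.$$
Write $\alpha\le_j\beta$ if $K_m(\alpha)\subseteq K_{m+j}(\beta)$ for all $m<\omega$. This implies $\alpha\in K_j(\beta)$. Also, $\alpha\le_i\beta\le_j\gamma$ implies $\alpha\le_{i+j}\gamma$.

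**Lemma 1.**

(a) If $\alpha\le\beta$, then $\alpha\le_j\beta$ for some $j<\omega$.

(b) For fixed $\theta<\lambda$, the sequence $w(\theta,\beta)$ takes at most $\kappa$ values as $\beta\ge\theta$ varies. It determines $w(\xi,\beta)$ for every $\xi<\theta$.

(c) Let $A\subseteq\lambda$ be unbounded and $m<\omega$. There is $\eta<\lambda$ such that, for every $\varepsilon\in[\eta,\lambda)$, some $x\in A\setminus\varepsilon$ satisfies $K_m(x)\cap[\eta,\varepsilon)=\emptyset$.

*Proof.* (a) We show by induction on $\beta$ that $|\rho(\cdot,\alpha)-\rho(\cdot,\beta)|$ is bounded on $[0,\alpha]$ for every $\alpha<\beta$. Let $\delta$ be the largest element of $\{0\}\cup\operatorname{acc}C_\beta$ that is at most $\alpha$.

For $\xi<\delta$, coherence gives $\rho(\xi,\beta)=\rho(\xi,\delta)$. For $\delta\le\xi\le\alpha$, we have $\rho(\xi,\beta)=1+\rho(\xi,c)$, where $c=\min(C_\beta\setminus\xi)$ takes only finitely many values. Apply the induction hypothesis to the pairs $\{\delta,\alpha\}$ and $\{c,\alpha\}$.

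(b) Each $C_\gamma\cap\theta$ is the union of a finite subset of $\theta$ and some $C_\delta$ with $\delta\le\theta$. This gives the count.

The walk to $\xi<\theta$ follows the walk to $\theta$ up to the first $\beta_i$ with $C_{\beta_i}\cap[\xi,\theta)\ne\emptyset$. It then moves to the minimum of that set. The rest of the walk depends only on this minimum and $\xi$.

(c) The map $\xi\mapsto\langle\operatorname{otp}(C_{\beta_i}\cap\xi):i<k\rangle$ embeds $\{\xi:\rho(\xi,\beta)=k\}$ into the lexicographic order on $k$-tuples from $\kappa$. So $K_m(\beta)$ is a finite union of sets of order type at most $\kappa^m$. Its order type is therefore below the indecomposable ordinal $\tau=\sup_k\kappa^k<\lambda$. (These are ordinal powers.)

If (c) fails, then for each $\eta$ there is $\varepsilon>\eta$ such that $K_m(x)$ meets $[\eta,\varepsilon)$ for all $x\in A\setminus\varepsilon$. Choose $\tau$ successive intervals of this kind, and $x\in A$ above them all. Then $\operatorname{otp}K_m(x)\ge\tau$, a contradiction. ∎

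### 3.2. Guessing intervals

An *interval* now means a set $[\varepsilon,x]$ with $\varepsilon\le x<\lambda$. For a set $T$ of intervals, put $T|\theta=\{I\in T:I\subseteq\theta\}$. The use of countable approximations in the next lemma was suggested by the Suslin tree constructions in [Gr] and [SS].

**Lemma 2.** There is a family $\mathcal T$ of at most $\lambda$ sets, each consisting of pairwise disjoint intervals, with these properties.

(T1) For each $T\in\mathcal T$ there are $\beta_T<\lambda$ and $j<\omega$ such that $x\le_j\beta_T$ for all $[\varepsilon,x]\in T$.

(T2) $|\{T|\theta:T\in\mathcal T\}|\le\kappa$ for every $\theta<\lambda$.

(T3) If $\mathcal A$ is a set of intervals whose left endpoints are unbounded in $\lambda$, then $|T\cap\mathcal A|=\kappa$ for some $T\in\mathcal T$.

*Proof.* Let $\delta\in S$ and $\delta<\beta$. Along the walk from $\beta$ to $\delta$, the sets $C_{\beta_i}\cap\delta$ with $i<\rho(\delta,\beta)$ are bounded in $\delta$. Let $a<\delta$ be the least ordinal above all their elements, and put $J(\delta,\beta)=[a,\delta]$.

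For $\xi\in J(\delta,\beta)$, the walk from $\beta$ to $\xi$ reaches $\delta$ at step $\rho(\delta,\beta)$. So, for fixed $\beta$ and $k$, the intervals $J(\delta,\beta)$ with $\rho(\delta,\beta)=k$ are pairwise disjoint.

For each $\delta\in S$, use $\operatorname{cf}([\kappa]^\omega,\subseteq)=\kappa$ to fix sets
$$Z_{\delta,\zeta}=\{I(\delta,\zeta,i):i<\omega\}\qquad(\zeta<\kappa)$$
of intervals contained in $\delta$, such that every countable set of intervals contained in $\delta$ is a subset of one of them.

For $\beta<\lambda$, $\zeta<\kappa$ and $i,j,k<\omega$, let $T(\beta,\zeta,i,j,k)$ consist of the intervals $I=I(\delta,\zeta,i)$ such that
$$\delta\in S\cap\beta,\qquad\rho(\delta,\beta)=k,\qquad I\subseteq J(\delta,\beta),\qquad\max I\le_j\beta.$$
Let $\mathcal T$ be the family of these sets. Disjointness and (T1) are immediate.

For (T2), there are at most $\kappa$ sets with $\beta<\theta$. Suppose $\beta\ge\theta$. By Lemma 1(b), the intervals contributed by ordinals $\delta<\theta$ are determined by $w(\theta,\beta),\zeta,i,j,k$. If some $\delta\ge\theta$ contributes an interval contained in $\theta$, then $\theta\in J(\delta,\beta)$, so there is at most one such interval. This leaves at most $\kappa$ possibilities for $T|\theta$.

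For (T3), there are club many $\delta$ such that the members of $\mathcal A|\delta$ have left endpoints unbounded in $\delta$. For each such $\delta\in S$, choose $\zeta(\delta)$ so that $\mathcal A\cap Z_{\delta,\zeta(\delta)}$ has the same property. Fix a set $D$ of $\kappa$ many such $\delta$ with a common value $\zeta$, and fix $\beta>\sup D$.

For $\delta\in D$, choose $i(\delta)$ such that $I(\delta,\zeta,i(\delta))$ belongs to $\mathcal A$ and is contained in $J(\delta,\beta)$. By Lemma 1(a), choose $j(\delta)$ with $\max I(\delta,\zeta,i(\delta))\le_{j(\delta)}\beta$. The triple $(i(\delta),j(\delta),\rho(\delta,\beta))$ has a constant value $(i,j,k)$ on $\kappa$ many $\delta$. Then $T(\beta,\zeta,i,j,k)$ is as required. ∎

### 3.3. The construction

A *task* is a tuple $(T,\eta,v,n)\in\mathcal T\times\lambda\times\lambda\times\omega$. There are $\lambda$ tasks. Assign to each its own ordinal $y<\lambda$ with $y>\max(\beta_T,v)$.

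By recursion on $y<\lambda$, we define $D_y\subseteq y$, a function $d_y:D_y\to\omega$, and $r(y)<\omega$, so that:

1. If $x\in D_y$, then $d_x\subseteq d_y$.
2. If $u<z$ are in $D_y$ and $u\notin D_z$, then $d_y(u),d_y(z)\le\rho(u,z)$.
3. If $x\in D_y$, then $d_y(x)\le r(y)$ and $x\le_{r(y)}y$.

If $y$ has no task, put $d_y=\emptyset$ and $r(y)=0$. If its task is $(T,\eta,v,n)$, let $T_y$ consist of those $[\varepsilon,x]\in T$ for which
$$\eta\le\varepsilon,\qquad r(x)\le n,\qquad d_x{\restriction}\eta=d_v{\restriction}\eta,\qquad K_{2n}(x)\cap[\eta,\varepsilon)=\emptyset.\tag{$*$}$$
Define
$$d_y=\bigcup_{[\varepsilon,x]\in T_y}\bigl(d_x\cup\{(x,n)\}\bigr).$$
By (T1) and Lemma 1(a), there is $j$ with $x\le_j y$ for all $[\varepsilon,x]\in T$. Put $r(y)=n+j+1$.

To check the requirements, let $[\varepsilon,x]\in T_y$ and call $P_x=D_x\cup\{x\}$ its *piece*. Every $z\in P_x$ satisfies $z\le_n x$, so
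$$z\in K_n(z)\subseteq K_{2n}(x).\tag{$**$}$$
By $(*)$, the piece $P_x$ is the union of the common part $D_v\cap\eta$ and a subset of $[\varepsilon,x]$. The intervals are disjoint and the functions agree on the common part. So $d_y$ is a function. Requirements 1 and 3 follow from the induction hypothesis and the choice of $r(y)$.

For requirement 2, take $u<z$ in $D_y$ with $u\notin D_z$. If they lie in one piece $P_x$, then both lie in $D_x$, and the induction hypothesis applies. Otherwise neither is in the common part, and they lie in different intervals of $T_y$. Let $[\varepsilon,x]$ be the interval containing $z$. Then $u\in[\eta,\varepsilon)$, so $(*)$ and $(**)$ give $u\notin K_n(z)$. Thus $\rho(u,z)>n\ge d_y(u),d_y(z)$.

**Lemma 3.** For every $\theta<\lambda$, there are at most $\kappa$ functions of the form $d_y{\restriction}\theta$.

*Proof.* Put $\Phi_m(\theta)=\{d_y{\restriction}\theta:r(y)\le m\}$. We prove $|\Phi_m(\theta)|\le\kappa$ for all $\theta$, by induction on $m$. For $m=0$ only the empty function occurs.

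Suppose $r(y)=m+1$ and $d_y\ne\emptyset$, and let $(T,\eta,v,n)$ be the task of $y$. Then $n\le m$ and $T_y\ne\emptyset$. If $\theta\le\eta$, then $d_y{\restriction}\theta\in\Phi_m(\theta)$. If $\eta<\theta$, then $d_y{\restriction}\theta$ is determined by:

- $\eta$, $n$, $T|\theta$, and $d_v{\restriction}\eta\in\Phi_m(\eta)$;
- the function $d_x{\restriction}\theta\in\Phi_m(\theta)$ for the interval $[\varepsilon,x]\in T_y$ containing $\theta$, if there is one.

Indeed, the first group of data determines $T_y|\theta$, and intervals lying above $\theta$ contribute only $d_v{\restriction}\eta$. By (T2) and the induction hypothesis, there are at most $\kappa$ possibilities. ∎

### 3.4. The space

Let $X=\lambda$ and
$$U_n(x)=\{x\}\cup\{y:x\in D_y,\ d_y(x)\ge n\}\subseteq[x,\lambda).$$
If $y\in U_n(x)\setminus\{x\}$, requirement 1 gives $U_0(y)\subseteq U_n(x)$. So these sets form a base of a topology in which $\{U_n(x):n<\omega\}$ is a local base at $x$.

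Each $U_n(x)$ is closed. To see this, let $z\notin U_n(x)$.

- If $x\in D_z$, then $d_z(x)<n$, and $U_0(z)$ misses $U_n(x)$ by requirement 1.
- If $z\in D_x$, then $U_m(z)$ misses $U_0(x)$ for $m>d_x(z)$, again by requirement 1.
- Otherwise, any $y\in U_m(z)\cap U_0(x)$ has both $x$ and $z$ in $D_y$. Requirement 2 gives $m\le\rho(\min\{x,z\},\max\{x,z\})$. So the intersection is empty for large $m$.

Since $x\notin U_0(z)$ for $x<z$, the space is Hausdorff and zero-dimensional. The displayed base has order at most $\kappa$.

Finally, let $\mathcal B$ be any π-base. The set $\{\min B:B\in\mathcal B\}$ is unbounded in $\lambda$. For each $x$ in it, choose $B_x\in\mathcal B$ with minimum $x$. There are $n<\omega$ and an unbounded set $A$ of these $x$ such that $r(x)\le n$ and $U_n(x)\subseteq B_x$ for all $x\in A$.

Lemma 1(c) gives $\eta$ and, for each $\varepsilon\ge\eta$, a point $x_\varepsilon\in A\setminus\varepsilon$ with $K_{2n}(x_\varepsilon)\cap[\eta,\varepsilon)=\emptyset$. By Lemma 3 there is $v$ such that
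$$\mathcal A=\{[\varepsilon,x_\varepsilon]:\eta\le\varepsilon<\lambda,\ d_{x_\varepsilon}{\restriction}\eta=d_v{\restriction}\eta\}$$
has unbounded left endpoints.

Choose $T\in\mathcal T$ with $|T\cap\mathcal A|=\kappa$, and let $y$ have task $(T,\eta,v,n)$. Then $T\cap\mathcal A\subseteq T_y$. Hence $y\in U_n(x)\subseteq B_x$ for $\kappa$ distinct points $x$, and the corresponding sets $B_x$ are distinct. So $\pi sw(X)=\kappa$. ∎

## 4. Proof of Theorem C

Let $G$ be generic for $\mathrm{Fn}(I,2)$, the poset of finite partial functions from $I$ to $2$. This poset is ccc, so it preserves cardinals and cofinalities. A model $N$ is *countably closed* if ${}^\omega N\subseteq N$ in $V$. Throughout, $\chi$ is a sufficiently large regular cardinal.

### 4.1. Reflecting a relation

The next lemma combines copying of conditions, as in Kunen's isomorphism-of-names method, with a Luzin-type property of Cohen reals.

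**Lemma 4.** Let $R=\dot R^G\subseteq\lambda\times\lambda$. In $V$, let $N\prec H(\chi)$ be countably closed and contain $I,\lambda,\dot R$. In $V[G]$, suppose that $\gamma<\lambda$, that $Z\subseteq N\cap\lambda$ is uncountable, and that $\gamma R\beta$ for all $\beta\in Z$.

Then there are an uncountable $Z'\subseteq Z$ and a sequence $\langle\gamma_\eta:\eta<\omega_1\rangle$ in $N\cap\lambda$ such that:

> For every infinite $Z''\subseteq Z'$, all but countably many $\eta$ satisfy $\gamma_\eta R\beta$ for some $\beta\in Z''$.

*Proof.* Suppose $p$ forces the hypotheses for $\gamma$ and $\dot Z$. It suffices to find an extension of $p$ forcing the conclusion.

In $V$, choose distinct $\beta_\xi\in N\cap\lambda$ and conditions $p_\xi\supseteq p$ forcing $\beta_\xi\in\dot Z$, for $\xi<\omega_1$. By the Δ-system lemma, we may assume that $p_\xi=r\cup q_\xi$, where $r\supseteq p$ and the domains of $r$ and of all the $q_\xi$ are pairwise disjoint. Put
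$$J_\eta=\bigcup_{\xi\le\eta}\operatorname{dom}p_\xi\setminus N.$$

We recursively choose $\gamma_\eta\in N\cap\lambda$ and injections $\pi_\eta:J_\eta\to I\cap N$. Write $s^\eta$ for the copy of $s{\restriction}J_\eta$ under $\pi_\eta$. We require that $\operatorname{ran}\pi_\eta$ miss
$$F_\eta=\bigcup_{\xi\le\eta}(\operatorname{dom}p_\xi\cap N)\cup\bigcup_{\zeta<\eta}\operatorname{ran}\pi_\zeta,$$
and that
$$(p_\xi{\restriction}N)\cup p_\xi^\eta\Vdash\gamma_\eta\,\dot R\,\beta_\xi\qquad\text{for all }\xi\le\eta.\tag{$\dagger$}$$

To see that this is possible, enumerate $J_\eta$ injectively by a subset of $\omega$. This codes each $p_\xi{\restriction}J_\eta$ by a finite partial function $t_\xi$ on $\omega$. By countable closure, $F_\eta$ and $\langle(\beta_\xi,p_\xi{\restriction}N,t_\xi):\xi\le\eta\rangle$ belong to $N$. In $H(\chi)$ there are an ordinal below $\lambda$ and an injection of the coding set into $I\setminus F_\eta$ for which $(\dagger)$ holds: take $\gamma$ and the enumeration itself. Elementarity gives such witnesses in $N$. The range of the injection is countable, so it is contained in $N$.

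Now suppose $r\in G$. An uncountable ground-model sequence of conditions with pairwise disjoint domains has uncountably many terms in $G$. Hence
$$\Omega=\{\xi:p_\xi\in G\},\qquad\Omega'=\{\eta:r^\eta\in G\}$$
are uncountable. Put $Z'=\{\beta_\xi:\xi\in\Omega\}$.

Let $A\subseteq\Omega$ be countably infinite. By ccc, $A\in V[G{\restriction}J]$ for some countable $J\subseteq I$ in $V$. For all but countably many $\eta$, we have $A\subseteq\eta$ and $J\cap\operatorname{ran}\pi_\eta=\emptyset$.

For such $\eta$, the sequence $\langle q_\xi^\eta:\xi\in A\rangle$ belongs to $V[G{\restriction}J]$. Its terms have pairwise disjoint domains outside $J$. By genericity, $q_\xi^\eta\in G$ for some $\xi\in A$. If also $\eta\in\Omega'$, then the condition in $(\dagger)$ lies in $G$, so $\gamma_\eta R\beta_\xi$.

Thus $Z'$ and the reindexed sequence $\langle\gamma_\eta:\eta\in\Omega'\rangle$ are as required. ∎

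### 4.2. Choosing the π-base

The π-base is chosen by a closing-off argument of the kind used by Shapirovskii and in [Go].

Let $X\in V[G]$ be as in Theorem C. Every nonempty open set contains a nonempty open set $W$ all of whose nonempty open subsets have the same density. A maximal disjoint family of such sets $W$ has dense union. So it suffices to find a point-countable π-base for one such $W$. By the Fact, we may assume that $\lambda=d(W)\ge\omega_2$.

By first countability, choose points and open sets $x_\alpha\in U_\alpha\subseteq W$, for $\alpha<\lambda$, such that the $U_\alpha$ form a π-base of $W$. Define
$$\gamma R\beta\iff U_\gamma\subseteq U_\beta.$$
Fix names for these objects and a condition $p_0\in G$ forcing their stated properties. All closures are taken in $X$.

Work in $V$, and fix a well-ordering of $H(\chi)$. For $A\subseteq\lambda$, let $N(A)$ be the least countably closed elementary submodel of this well-ordered structure that includes $A\cup\{I,\lambda,\dot R\}$. Then
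$$|N(A)|\le(|A|+\aleph_0)^{\aleph_0},\qquad N(A)=\bigcup\{N(a):a\in[A]^{\le\omega}\}.$$

We construct in $V$ an increasing continuous sequence $\langle Y_\alpha:\alpha\le\lambda\rangle$ of subsets of $\lambda$, and names $\dot\beta_\alpha$ for $\alpha<\lambda$, such that:

(i) $Y_0=\emptyset$, and $|Y_\alpha|<\lambda$ for $\alpha<\lambda$.

(ii) $p_0$ forces that $\dot\beta_\alpha\in Y_{\alpha+1}$, that $U_{\dot\beta_\alpha}\subseteq U_\alpha$, and that
$$\overline{U_{\dot\beta_\alpha}}\cap\overline{\{x_\gamma:\gamma\in Y_\alpha\}}=\emptyset.$$

(iii) If $\delta\le\lambda$ has cofinality $\omega_1$, then $Y_\delta$ is a union of countably many sets $A$ with $N(A)\cap\lambda\subseteq Y_\delta$.

Suppose $Y_\alpha$ is given. Since $U_\alpha$ has density $\lambda$, it is not contained in $\overline{\{x_\gamma:\gamma\in Y_\alpha\}}$. Regularity of $X$ therefore gives a name $\dot\beta_\alpha$ with the last two properties in (ii). By ccc, its possible values form a countable set $Q_\alpha\in V$. It remains to choose $Y_{\alpha+1}\supseteq Y_\alpha\cup Q_\alpha$ so that (i) and (iii) hold. Under the hypotheses of Theorem C, one of the following cases applies in $V$.

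**Case 1: $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$.** This covers part 1 of the theorem. Put $Y_{\alpha+1}=N(Y_\alpha\cup Q_\alpha)\cap\lambda$. Inductively, $|Y_\alpha|\le(|\alpha|+\aleph_0)^{\aleph_0}$, which gives (i). If $\operatorname{cf}\delta=\omega_1$, every countable subset of $Y_\delta$ lies in an earlier $Y_\alpha$. So $N(Y_\delta)\cap\lambda=Y_\delta$, which gives (iii).

**Case 2: $\lambda=\nu^+$, where $\operatorname{cf}\nu=\omega<\nu$, and GCH and $\square_\nu$ hold.** Fix a $\square_\nu$-sequence $\langle C_\varepsilon\rangle$ and cardinals $\nu_n<\nu$ increasing to $\nu$. Write each $\alpha<\lambda$ as $\bigcup_nD_{\alpha,n}$ with $|D_{\alpha,n}|\le\nu_n$. For limit $\varepsilon$ with $\operatorname{otp}C_\varepsilon<\nu$, put
$$A_{\varepsilon,n}=\bigcup_{\alpha\in C_\varepsilon}D_{\alpha,n}.$$
By GCH, $|N(A_{\varepsilon,n})|<\nu$. So there is a club $E\subseteq\lambda$ such that $N(A_{\varepsilon,n})\cap\lambda\subseteq\theta$ whenever $\varepsilon<\theta\in E$ and $A_{\varepsilon,n}$ is defined.

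Suppose $\theta\in E$ has cofinality $\omega_1$. Then $\operatorname{otp}C_\theta<\nu$ and $\theta=\bigcup_nA_{\theta,n}$. By coherence, each countable subset of $A_{\theta,n}$ lies in $A_{\varepsilon,n}$ for some $\varepsilon\in\operatorname{acc}C_\theta$. Hence $N(A_{\theta,n})\cap\lambda\subseteq\theta$.

Let $Y_{\alpha+1}$ be the least member of $E$ above the ordinal $Y_\alpha$ and above all elements of $Q_\alpha$. Then (i) holds. If $\operatorname{cf}\delta=\omega_1$, then $\delta<\lambda$ and $Y_\delta$ is a member of $E$ of cofinality $\omega_1$. So (iii) holds too.

### 4.3. Point-countability

Work in $V[G]$. By (ii), $\{U_{\beta_\alpha}:\alpha<\lambda\}$ is a π-base of $W$. Also $\beta_\alpha\in Y_{\alpha+1}\setminus Y_\alpha$, so the $\beta_\alpha$ are distinct.

Suppose this π-base is not point-countable. By first countability, a single nonempty open set, and hence some $U_\gamma$, is contained in $U_{\beta_\alpha}$ for uncountably many $\alpha$. Let $\Lambda$ consist of the first $\omega_1$ such $\alpha$, and put $\delta=\sup\Lambda$. Then $\operatorname{cf}\delta=\omega_1$.

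By (iii), there is $A\in V$ such that $N(A)\cap\lambda\subseteq Y_\delta$ and $Z=A\cap\{\beta_\alpha:\alpha\in\Lambda\}$ is uncountable. Apply Lemma 4 to $N(A)$, $\gamma$ and $Z$. We obtain an uncountable $Z'\subseteq Z$ and ordinals $\gamma_\eta\in Y_\delta$ for $\eta<\omega_1$. Let
$$H=\overline{\{x_{\gamma_\eta}:\eta<\omega_1\}}.$$

**Claim.** Every $z\in H$ has an open neighbourhood $O_z$ that meets $U_{\gamma_\eta}$ for only countably many $\eta$.

Indeed, $z$ lies in the closure of countably many of the points $x_{\gamma_\eta}$. Their indices $\gamma_\eta$ all lie in $Y_{\alpha_0}$ for some $\alpha_0<\delta$. By (ii), $z\notin\overline{U_{\beta_\alpha}}$ for all $\alpha\ge\alpha_0$. Since $\Lambda\cap\alpha_0$ is countable, $z\notin\overline{U_\beta}$ for uncountably many $\beta\in Z'$.

By first countability, one open neighbourhood $O_z$ misses $U_\beta$ for all $\beta$ in an infinite set $Z''\subseteq Z'$. By Lemma 4, for all but countably many $\eta$, the set $U_{\gamma_\eta}$ is contained in one of these $U_\beta$. This proves the claim.

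Since $X$ is quasi-Lindelöf, there are $z_k\in H$, for $k<\omega$, with $H\subseteq\overline{\bigcup_kO_{z_k}}$. By the claim, some $U_{\gamma_\eta}$ misses every $O_{z_k}$. But $U_{\gamma_\eta}$ is an open neighbourhood of $x_{\gamma_\eta}\in H$. This contradiction proves Theorem C. ∎
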